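\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{{\rm Sp}}\newcommand{\GSp}{{\rm GSp}}
\newcommand{\GL}{{\rm GL}}\newcommand{\Gal}{{\rm Gal}}
\title{On primitive points of abelian varieties\\ having general moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Let $A$ be a principally polarized abelian variety with general moduli over a finitely generated extension of $\Q$, and let $P$ be a rational point of infinite order. The analogue of the conjectures of Artin and of Lang and Trotter predicts the density of the reductions of $A$ whose group of points is generated by $P$. We prove this prediction unconditionally, in every dimension, and express the density as a rational multiple of an Euler product.
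\end{abstract}

\section{Introduction}
Let $K$ be a finitely generated extension of $\Q$, let $A$ be an abelian variety of dimension $g$ over $K$, and let $P\in A(K)$ have infinite order. Fix a normal integral scheme $X$ of finite type over $\Z$, with function field $K$, over which $A$ extends to an abelian scheme and $P$ to a section. For $x\in X(\F_q)$ let $i(x)$ be the index in $A_x(\F_q)$ of the subgroup generated by $P_x$. We say that $P$ is {\it primitive} at $x$ if $i(x)=1$. Let ${\cal P}$ be the set of closed points of $X$ at which $P$ is primitive over the residue field. Closed points are ordered by the size of this field. (The letters $p$, $\ell$ and $\lambda$ always denote primes.)

Put $K_m=K(m^{-1}P)$. An automorphism acts on $\ell^{-1}P$ as an affine map, with linear part $\gamma\in\GL(A[\ell])$ and translation part $v\in A[\ell]$. Call it {\it $\ell$-deficient} if $v$ does not generate $A[\ell]/(\gamma-1)A[\ell]$. For the Frobenius at a point $x$ of characteristic $\ne\ell$, Kummer theory identifies this quotient with $A_x(\F_q)/\ell A_x(\F_q)$ and $v$ with $P_x$. So $\ell\mid i(x)$ if and only if the Frobenius is $\ell$-deficient. Let $\Delta(m)$ be the proportion of elements of $\Gal(K_m/K)$ that are $\ell$-deficient for every $\ell\mid m$. The analogue for $A$ of {\it Artin's primitive root conjecture} asserts that ${\cal P}$ has natural density
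\begin{equation}\label{conj}
\delta=\sum_{m=1}^\infty\mu(m)\Delta(m).
\end{equation}

For the multiplicative group over $\Q$ the density was established by Hooley \cite{Ho} under the Generalized Riemann Hypothesis (GRH), and the preprint \cite{O} announces an unconditional proof of infinitude. The function field case is due to Bilharz \cite{Bi} and, in higher transcendence degree, to Hochfilzer and Waxman \cite{HW}. For elliptic curves over $\Q$ the conjecture was made by Lang and Trotter \cite{LT}. Under GRH, Gupta and Murty \cite{GM} treated the split primes of curves with complex multiplication. For other curves they had to replace $P$ by a subgroup of large rank. The same restriction occurs over global function fields, where Hall and Voloch \cite{HV} require rank at least $6$. For $g\ge2$ the results of Virdol and of Hess and Tomczak (see \cite{HT}) concern a much weaker property, namely that the prime splits completely in none of the $K_\ell$.

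Put $d=g(g+1)/2$. We say that a principally polarized $A$ has {\it general moduli} if its field of moduli has transcendence degree $d$, that is, if $X$ dominates the moduli space ${\cal A}_g$. We prove the conjecture for every point of infinite order on every such $A$. Put
$$\alpha_\ell=\sum_{j=0}^{g}\frac{(-1)^j}{\ell^j\prod_{i=1}^j(\ell^i-1)},\qquad
\beta_\ell=\sum_{j=0}^{2g}\frac{(-1)^j\nu_j}{\ell^j\prod_{i=1}^j(\ell^i-1)},$$
where $\nu_j$ is the number of alternating $j\times j$ matrices over $\F_\ell$ of rank at least $2(j-g)$.

\begin{Thm}\label{main}
Suppose that $A$ has general moduli. Then ${\cal P}$ has the natural density {\rm(\ref{conj})}. There is a squarefree integer $M$ such that
$$\delta=c\prod_{\ell\nmid M}\frac{(\ell-2)\alpha_\ell+\beta_\ell}{\ell-1},$$
where $c$ is the proportion of elements of $\Gal(K_M/K)$ that are $\ell$-deficient for no $\ell\mid M$. We have $\delta>0$ if and only if ${\cal P}$ is Zariski dense in $X$.
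\end{Thm}

It is not necessary to average over the characteristic. Let $\rho(q)$ be the proportion of $x\in X(\F_q)$ with $i(x)=1$, and put
$$E(q,M)=\prod_{\ell\nmid M,\ \ell\nmid q-1}\alpha_\ell\prod_{\ell\nmid M,\ \ell\mid q-1}\beta_\ell.$$

\begin{Thm}\label{fibre}
Suppose that $A$ has general moduli and that $\Q$ is algebraically closed in $K$.
\begin{itemize}
\item[i)] As $p\to\infty$ we have $\rho(p)=c(p)E(p,M)+o(1)$. Here $c(p)$ is a rational number depending only on the Frobenius class of $p$ in the algebraic closure of $\Q$ in $K_M$.
\item[ii)] For every sufficiently large $p$ there are a multiple $M_p$ of $p$ and a periodic sequence of rational numbers $c_p(n)$ such that $\rho(p^n)=c_p(n)E(p^n,M_p)+o(1)$ as $n\to\infty$.
\end{itemize}
\end{Thm}

In Section \ref{applic} we work out an example of genus $2$ and deduce a conjecture of Castryck, Folsom, Hubrechts and Sutherland on cyclic Jacobians. The intervening sections contain the proofs. Nothing is claimed for a fixed abelian variety over a number field.\\

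\noindent{\tt Remark}. The essential case is that in which $P$ is algebraic over the field of moduli, so that $P$ cannot be moved inside a fixed fibre. As in \cite{Ho}, the difficulty lies with the large prime factors of $i(x)$. If these occurred often, then isogenies of bounded degree would carry many of the points $P_x$ into one subgroup of large index of a single fibre. This puts us in the situation of large rank, where one can count short linear relations as in \cite{GM}. For $g\ge2$ the count is useless unless every such relation has the full codimension $g$, in characteristic $p$ and with unbounded coefficients. We derive this from the Ax--Schanuel theorem of \cite{BCFN}. Its uniformity comes from a compactness argument of the kind used by Zilber \cite{Zi}. The description of an Artin density as a finite correction times an Euler product follows the pattern of Lenstra \cite{Le}.

\section{Some facts from algebraic geometry}
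From now on $A$ has general moduli. An {\it $n$-isogeny} between principally polarized abelian varieties is an isogeny that pulls the polarization back to $n$ times the polarization. Its adjoint is again an $n$-isogeny. Where $n$ is invertible, the stack of $n$-isogenies is finite \'etale over ${\cal A}_g$, through both source and target.

Choose a transcendence basis $y$ of $K$ over the field of moduli. Let $k$ be the algebraic closure of $\Q(y)$ in $K$, and embed $k$ in $\C$. There are a regular finitely generated ring $R$ with fraction field $k$, and an affine open $S\subset X$, with the following properties. The scheme $S$ is smooth over $R$, with geometrically irreducible fibres of dimension $d$. It is the complement of a relative normal crossings divisor in a smooth projective $R$-scheme. The map from $S$ to the stack ${\cal A}_{g,R}$ is \'etale, and $A$ is embedded in some $\mathbb P^N_S$. We may assume that the vector bundles on $S$ used below are free.

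Given a homomorphism $R\to\F_q$, we write $S(\F_q)$ for the set of points of the corresponding fibre. Thus $|S(\F_q)|\sim q^d$. {\it All estimates are uniform in this homomorphism.} Two geometric points of a fibre are {\it $n$-linked} if there is an $n$-isogeny between their abelian varieties. This is a closed condition. A complex point of $S_k$ is {\it generic} if it lies on no proper closed subset of $S_k$. At a generic point $P$ has infinite order and, as special subvarieties of ${\cal A}_g$ are defined over $\overline\Q$, the Mumford--Tate group is $\GSp_{2g}$.

Let $G=\mathbb G_a^{2g}\rtimes\Sp_{2g}$. Analytic continuation of the periods of $A$ and of a logarithm of $P$ gives a monodromy representation $\pi_1(S(\C))\to G(\Z)$.

\begin{lem}\label{mono}
Let $Z\subset S_\C^r$ be an irreducible closed subvariety on which none of the $r$ projections is constant. Suppose that $Z$ has a point whose coordinates are generic, no two of them being $n$-linked for any $n$. Then the monodromy group over any smooth dense open subset of $Z$ is Zariski dense in $G^r$.
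\end{lem}
{\it Proof}. A very general point of $Z$ has the same property as the given point. In each factor the connected algebraic monodromy group of the periods is normal in the derived Mumford--Tate group $\Sp_{2g}$, by \cite[Theorem 1]{An}. It is non-trivial, since the period map is not constant, and so it equals $\Sp_{2g}$.

Suppose that its image in some pair of factors is not $\Sp_{2g}^2$. By Goursat's lemma its Lie algebra is the graph of an automorphism, necessarily inner. Over a finite cover the homomorphisms between the two local systems then form a line. By the theorem of the fixed part \cite[\S4]{De} this line has Hodge type $(0,0)$, so the two abelian schemes are isogenous. As their endomorphism ring is $\Z$, the two coordinates are $n$-linked for some $n$, contrary to assumption. Hence all pairs of factors are independent, and Ribet's lemma \cite[pp.~790--791]{Ri} shows that the Zariski closure $\Gamma$ of the monodromy group maps onto $\Sp_{2g}^r$.

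The kernel is a submodule of a sum of $r$ non-isomorphic irreducible modules, so it is the sum of some of them. If the $i$th is missing, the image of $\Gamma$ in the $i$th copy of $G$ is reductive and fixes a point of $\C^{2g}$. A non-zero multiple of the $i$th pull-back of $P$ then has a single-valued logarithm, and so is divisible by every integer over $\C(Z)$. But the group of points over $\C(Z)$ is finitely generated by the Lang--N\'eron theorem, and this pull-back has infinite order. \qed

\begin{lem}\label{modl}
There is an $\ell_0\ge5$ such that for $\ell\ge\ell_0$ the cover $\ell^{-1}P$ has geometric monodromy group $G(\F_\ell)$ on every fibre of $S$ of characteristic $\ne\ell$.
\end{lem}
{\it Proof}. The cover is tame along the boundary by Abhyankar's lemma, so its geometric monodromy group is the same on all these fibres \cite[Exp.~XIII]{SGA}. We may thus work over $\C$. Since $S$ dominates ${\cal A}_g$, the linear monodromy has finite index in $\Sp_{2g}(\Z)$ and maps onto $\Sp_{2g}(\F_\ell)$ for large $\ell$. By irreducibility the group is then either $G(\F_\ell)$ or a complement to the translations. In the second case the element above $-1$ is central and has a unique fixed point, which is therefore fixed by the whole group. This means that $P\in\ell A(\C(S))$, which is false for large $\ell$ by the Lang--N\'eron theorem. \qed

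\noindent{\tt Remark}. For $\ell\ge5$ the only simple quotient of $G(\F_\ell)$ is ${\rm PSp}_{2g}(\F_\ell)$, and its other composition factors are cyclic. By Goursat's lemma, a cover with geometric group $G(\F_\ell)$ is therefore geometrically disjoint from any compositum of such covers for other primes and of a Galois cover of degree prime to $\ell$. We refer to this as {\it independence}. We use it together with Chebotarev's theorem \cite[Theorem 9.7.13]{KS}: for a fixed finite \'etale Galois cover, the Frobenius classes of the $\F_q$-points become equidistributed, as $q\to\infty$, in a coset of the geometric monodromy group.\\

The point of the next lemma is that the exponent does not depend on the number of terms in a relation.

\begin{lem}\label{degree}
There is a $\kappa>0$, depending only on $A\subset\mathbb P^N_S$, with the following property. Let $Y$ be an affine scheme of finite type over $S$ whose fibres over $R$ have dimension at most $s$, and let $Q_1,\dots,Q_r\in A(Y)$. Consider the locus in $Y_{\overline\F_q}$ defined by one or more relations $\sum c_iQ_i=0$, with integers $|c_i|\le h$. Its irreducible components that meet $Y(\F_q)$ have total degree $O(h^{\kappa s})$, where the implied constant depends on $Y$ and the $Q_i$.
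\end{lem}
{\it Proof}. Addition on $A$ is described by finitely many tuples of bihomogeneous forms with coefficients in ${\cal O}(S)$, all of one bidegree. At each point, every tuple either vanishes or represents the sum, and not all tuples vanish. A suitable linear combination over $\overline\F_q$ then represents the sum at all $\F_q$-points. In the same way each $\pm Q_i$ is represented on a neighbourhood of $Y(\F_q)$ by one tuple of polynomials of bounded degree.

A doubling or an addition multiplies the largest degree by at most a constant depending only on $A\subset\mathbb P_S^N$. We obtain $c_iQ_i$ in at most $2\log_2h$ such steps, and the sum in $r-1$ further steps. On a neighbourhood of $Y(\F_q)$ the locus is thus cut out by polynomials of degree $O(h^\kappa)$. Now apply B\'ezout's inequality. \qed

We shall combine this with two point counts. An affine variety over $\overline\F_q$ of dimension $s$ and degree $D$ has at most $Dq^s$ points over $\F_q$. If it is irreducible, it has at most $q^s+O_s(D^5q^{s-1/2})$ such points \cite[Theorem 7.1]{CM}.

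\section{Linear relations between isogenous fibres}
The following lemma is a form of \cite[Theorem A]{BCFN}. Since we need it for formal germs, we include the short argument, which is due to those authors.

\begin{lem}\label{AS}
Let ${\cal F}$ be an algebraic principal $G^r$-bundle with a flat connection over a smooth complex variety. Let $\sigma:{\rm Spec}\,\C[[x_1,\dots,x_e]]\to{\cal F}$ be horizontal, with injective differential. Let $V$ be its Zariski closure and $Z$ the closure of the projection of $V$ to the base. If the monodromy group over the smooth locus of $Z$ is Zariski dense in $G^r$, then $\dim V\ge\dim G^r+e$.
\end{lem}
{\it Proof}. Let $\omega=(\omega_a)$ be the connection form, restricted to $V$. It has values in $\mathfrak g={\rm Lie}\,G^r$ and satisfies $d\omega=-\frac12[\omega,\omega]$. The derivations $\partial_j=\partial/\partial x_j$ from $\C(V)$ to the fraction field of $\C[[x]]$ are independent, and they annihilate the $\omega_a$. Suppose that $\dim V<\dim G^r+e$. Then the $\omega_a$ are linearly dependent over $\C(V)$.

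If $\sum\xi_a\omega_a=0$, then on applying $d$ and contracting with $\partial_j$ we get $\sum\partial_j(\xi_a)\omega_a=0$. Hence the reduced echelon basis of the space of relations has constant entries. So $\omega$ has values in a proper subspace $\mathfrak h\subset\mathfrak g$, with independent components in a basis of $\mathfrak h$. The formula for $d\omega$ now shows that $\mathfrak h$ is a Lie subalgebra. Its algebraic hull has the same derived algebra as $\mathfrak h$, and is therefore proper, because $\mathfrak g$ is perfect.

Over the smooth locus of $V$ the bundle has a tautological section with connection form $\omega$. The monodromy there thus lies in a proper algebraic subgroup. As $V$ dominates $Z$, so does a subgroup of finite index of the monodromy over $Z$. Since $G^r$ is connected, this is a contradiction. \qed

Let $0\to{\cal W}\to\tilde A\to A\to0$ be the universal vector extension and put ${\cal H}={\rm Lie}\,\tilde A$. This bundle has rank $2g$. It carries the Gauss--Manin connection $\nabla$ and a horizontal symplectic form, for which ${\cal W}$ is Lagrangian. For any abelian scheme over a smooth base $Y$, the crystalline structure of $\tilde A$ \cite[Ch.~II, \S1]{MM} gives a logarithmic derivative
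$$\partial:\tilde A(Y)\longrightarrow\Gamma(Y,{\cal H}\otimes\Omega^1_Y).$$
It is additive, it commutes with pull-back and with homomorphisms, and it equals $\nabla$ on sections of ${\cal W}$. Over $\C$ it is $\nabla$ applied to a local logarithm (see \cite[\S6]{Bo}). As $S$ is affine, $P$ lifts to some $\tilde P\in\tilde A(S)$. Put $\eta=\partial\tilde P$, differentials being taken relative to $R$.

Given a closed set $S_0\subset S$ and an integer $n_0\ge1$, call $(t_1,\dots,t_r)$ {\it admissible} if no $t_i$ lies in $S_0$ and no two coordinates are $n$-linked with $n\le n_0$.

\begin{Prop}\label{trans}
Let $r\ge1$. After inverting a non-zero element of $R$, one can choose $n_0$ and a closed set $S_0$ containing no fibre of $S$ so that the following holds. Let $F$ be an algebraically closed field over $R$. Let $Y$ be an irreducible variety over $F$ with unramified maps $t_1,\dots,t_r:Y\to S_F$ and $n_i$-isogenies $\phi_i:t_i^*A\to t_1^*A$, where $n_i\ne0$ in $F$. Suppose that
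\begin{equation}\label{rel}
\sum_{i=1}^rc_i\,\phi_i(t_i^*P)=0,
\end{equation}
with integers $c_i$ that are not all zero in $F$. If $(t_1,\dots,t_r)$ is admissible at some point of $Y$, then $\dim Y\le d-g$.
\end{Prop}
{\it Proof}. Put $e=d-g+1$. By a {\it germ} over $F$ we mean the following data:
\begin{itemize}
\item maps $\tau_1,\dots,\tau_r:{\rm Spec}\,F[[x_1,\dots,x_e]]\to S_F$, each with injective differential at $0$;
\item horizontal symplectic isomorphisms $u_i:\tau_i^*{\cal H}\to\tau_1^*{\cal H}$ taking $\tau_i^*{\cal W}$ to $\tau_1^*{\cal W}$;
\item a non-zero vector $b\in F^r$ and a section $w$ of $\tau_1^*{\cal W}$ with $\sum b_iu_i(\tau_i^*\eta)=\nabla w$.
\end{itemize}
Its {\it centre} is $(\tau_1(0),\dots,\tau_r(0))$. Note that no isogeny occurs in this definition.\\

\noindent i) {\it There is no germ over $\C$ whose centre has generic coordinates, no two of which are linked.} Suppose there is one. Let ${\cal F}\to S_\C$ be the bundle of pairs $(f,y)$, where $f:\C^{2g}\to{\cal H}_t$ is a symplectic isomorphism and $y\in{\cal H}_t$. It is a principal $G$-bundle with the flat connection $\nabla f=0$, $\nabla y=\eta$. A logarithm of $\tilde P$ solves the second equation, so the monodromy is that of Lemma \ref{mono}.

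Choose a horizontal symplectic frame $f$ of $\tau_1^*{\cal H}$ and put $f_i=u_i^{-1}f$. Choose $y_i$ with $\nabla y_i=\tau_i^*\eta$. Then $\sum b_iu_i(y_i)-w$ is horizontal. Since $b\ne0$, we can make it zero by changing one $y_i$. We obtain a horizontal map $\sigma=(f_i,y_i)_i$ to ${\cal F}^r$ that satisfies the algebraic conditions
$$f_1^{-1}{\cal W}=\dots=f_r^{-1}{\cal W},\qquad\sum b_if_i^{-1}(y_i)\in f_1^{-1}{\cal W}.$$
The Lagrangian Grassmannian has dimension $d$, so these conditions have codimension $(r-1)d+g$ in each fibre of ${\cal F}^r$. The Zariski closure of $\sigma$ thus has dimension at most
$$rd+\dim G^r-(r-1)d-g=\dim G^r+e-1.$$
This contradicts Lemmas \ref{mono} and \ref{AS}.\\

\noindent ii) {\it Uniformity.} A germ is described by countably many constructible conditions over $R$, each involving finitely many Taylor coefficients. Add the countably many conditions on the centre that occur in i). If every finite subset of these conditions had a solution in an extension of $k$, then by the compactness theorem they would all have a common solution in a countable extension of $k$. Such a field embeds in $\C$ over $k$, contrary to i).

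So some finite subset has no solution in any extension of $k$. By Chevalley's theorem, after inverting an element of $R$ it has no solution in any field over $R$. This finite subset supplies $S_0$ and $n_0$ such that no germ, over any $F$, has an admissible centre. We invert a further element so that $n_0!$ is a unit and $S_0$ contains no fibre.\\

\noindent iii) Now suppose that $\dim Y\ge e$. Admissibility is an open condition, so we may replace $Y$ by a smooth locally closed subvariety of dimension $e$ on which it holds. By (\ref{rel}), $w=\sum c_i\phi_i(t_i^*\tilde P)$ is a section of $t_1^*{\cal W}$. Applying $\partial$ gives $\sum c_i\phi_{i*}(t_i^*\eta)=\nabla w$. The map $\phi_{i*}$ is horizontal, respects ${\cal W}$ and multiplies the symplectic form by $n_i$. On completing at a point of $Y$ and putting $u_i=\phi_{i*}/\sqrt{n_i}$ and $b_i=c_i\sqrt{n_i}$, we get a germ with admissible centre. This contradicts ii). \qed

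\section{Large prime factors of the index}
In this section we show that the index seldom has a large prime factor. If $\ell\mid i(t)$, then one of the following holds:
\begin{itemize}
\item[a)] $A_t(\F_q)$ contains $(\Z/\ell\Z)^2$;
\item[b)] $\ell$ divides $|A_t(\F_q)|$ and $P_t\in\ell A_t(\F_q)$.
\end{itemize}

\begin{lem}\label{medium}
There is a $\theta\in(0,1)$ such that, for $z\ge\ell_0$, the number of $t\in S(\F_q)$ for which $i(t)$ has a prime factor $\ell\nmid q$ with $z<\ell\le q^\theta$ is $O(q^d/z)+o(q^d)$.
\end{lem}
{\it Proof}. We count points $(Q_1,Q_2)$ of $A\times_SA$. By Lemma \ref{modl} and Witt's theorem, the variety of independent pairs of $\ell$-torsion points has at most $\ell$ geometric components. As $G(\F_\ell)$ is doubly transitive, the variety of pairs with $\ell Q_1=\ell Q_2=P$ and $Q_1\ne Q_2$ has only one. Partition $A\times_SA$ into finitely many locally closed affine pieces. By Lemma \ref{degree}, each of these components has at most $q^d+O(\ell^Cq^{d-1/2})$ points over $\F_q$, for some constant $C$.

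A point $t$ of type a) lies under at least $|\GL_2(\F_\ell)|$ rational pairs of the first kind. A point of type b) lies under at least $\ell(\ell-1)$ rational pairs of the second kind. So $\ell\mid i(t)$ for $O(q^d/\ell^2+\ell^Cq^{d-1/2})$ points $t$. Sum over $\ell$, with $\theta=1/(2C+4)$. \qed

Let $\chi:\GSp_{2g}\to\mathbb A^g\times\mathbb G_m$ record the characteristic polynomial and the multiplier. In characteristic $\ne2$ its geometric fibres are irreducible of dimension $s=2g^2$. The regular elements are dense in each fibre, $\chi$ is smooth at them, and their eigenspaces are one-dimensional \cite[\S\S6--8]{St}. By the Lang--Weil estimate, a fibre over $\F_\ell$ has $(1+O(\ell^{-1/2}))\ell^s$ regular and $O(\ell^{s-1})$ irregular rational points.

In characteristic zero $\chi$ is flat. Its fibres, being locally products of a smooth variety and a nilpotent cone, have rational singularities \cite{He}. For such maps Cluckers, Glazer and Hendel \cite[Theorem A(3)]{CGH} prove that
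\begin{equation}\label{frs}
\ell^{-js}\,|\chi^{-1}(y)|=\ell^{-s}\,|\chi^{-1}(y\bmod\ell)|+O(1/\ell),
\end{equation}
uniformly in $\ell$, in $j\ge1$ and in the point $y$ over $\Z/\ell^j\Z$. All of this holds equally for the characteristic polynomial on a general linear group. We use it to count varieties in an isogeny class by local densities, in the manner of Gekeler \cite{Ge} and of \cite{AAGG}.

\begin{lem}\label{cyclic}
Let ${\cal I}$ be the set of isomorphism classes of principally polarized abelian varieties in a $g$-dimensional isogeny class over $\F_q$. Suppose that the Frobenius polynomial $f$ is irreducible modulo some prime $\lambda\nmid q$. Then, for every prime $\ell$, the number of $B\in{\cal I}$ for which $B(\F_q)$ contains $(\Z/\ell\Z)^2$ is $O_g(|{\cal I}|/\ell)$.
\end{lem}
{\it Proof}. We may assume that $\ell$ is large. Fix $B_0\in{\cal I}$, with Frobenius $\pi$. Its endomorphism algebra $L=\Q(\pi)$ is a CM field of degree $2g$ in which $\lambda$ is inert. Let $L^+$ be the maximal real subfield.

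For each prime $v$ let $(V_v,\psi_v)$ be the rational Tate module of $B_0$, or the rational Dieudonn\'e module if $v\mid q$, with its symplectic form. Let $\Xi_v$ be the set of pairs $(T,b)$, where $b\in(L_v^+)^*$ and $T\subset V_v$ is a lattice that is self-dual for $\psi_v(b\,\cdot,\cdot)$ and stable under $\pi$ (under Frobenius and Verschiebung if $v\mid q$). Let $\Xi$ be the restricted product of the $\Xi_v$. The group $J=\mathbb A_{L,{\rm fin}}^*\times\hat\Z^*$ acts on $\Xi$ by
$$(z,u)(T,b)=(zT,\ ub/(z\bar z)).$$
Call an element of $\Xi$ {\it global} if its $b$ belongs to the group $L^+_{>0}$ of totally positive elements of $L^+$. By Tate's theorem, ${\cal I}$ is the set of $L^*$-orbits of global elements.

The map $J\to\mathbb A^*_{L^+,{\rm fin}}/L^+_{>0}$, $(z,u)\mapsto u/(z\bar z)$, is onto. Indeed, by class field theory the target modulo norms is $\Gal(L/L^+)$. This group is generated by the idele that is $\lambda$ at $\lambda$ and $1$ elsewhere, and dividing that idele by the rational number $\lambda$ gives an element of $\hat\Z^*$. Let $J^1$ be the kernel. It follows that the global elements in any $J$-orbit $\Omega\subset\Xi$ form exactly one $J^1$-orbit.

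The common stabilizer $U_\Omega$ of the points of $\Omega$ has finite index in
$$U=\{(z,u)\in\hat{\cal O}_L^*\times\hat\Z^*:\ u=z\bar z\}.$$
The group $U\cap L^*$ consists of roots of unity and so has order $O_g(1)$. Hence the number of members of ${\cal I}$ belonging to $\Omega$ is
$$[J^1:L^*U_\Omega]\asymp_g[J^1:L^*U]\prod_v[U_v:U_{\Omega,v}].$$
The components of $\Omega$ at the various $v$ can be chosen independently. It therefore suffices to show that, when the local orbits at $\ell$ are given the weights $[U_\ell:U_{\Omega,\ell}]$, those giving a subgroup $(\Z/\ell\Z)^2$ carry a proportion $O(1/\ell)$ of the weight.

Suppose first that $\ell\nmid q$. The local orbits are then the $\GSp_{2g}(\Z_\ell)$-conjugacy classes in the set $\Phi$ of elements of this group with characteristic polynomial $f$ and multiplier $q$, and $U_{\Omega,\ell}$ is the centralizer. Since $f$ is separable, the corresponding fibre of $\chi$ over $\overline\Q_\ell$ is a single smooth orbit, all centralizers being the same torus. Its Gelfand--Leray form is invariant, so it is a constant multiple of the quotient of the invariant forms on the group and on this torus. Thus the measure of a class in $\Phi$ is proportional to its weight.

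This measure is the limit, as $j\to\infty$, of the counts on the left of (\ref{frs}). By Hensel's lemma the elements with regular reduction contribute equally to both sides of (\ref{frs}). So the elements with irregular reduction have measure $O(1/\ell)$, whereas $\Phi$ has measure $\gg1$. An element whose fixed space modulo $\ell$ has dimension at least $2$ has irregular reduction, and the assertion follows.

If $\ell\mid q$, split $V_\ell$ into its \'etale, multiplicative and local-local parts. The multiplicative part of $T$ is determined by duality. A local orbit then amounts to a class of lattices in the \'etale Tate module together with an independent orbit in the local-local part, and the weight factors accordingly. If the \'etale part has rank $h$, its lattice classes are the $\GL_h(\Z_\ell)$-conjugacy classes with a given separable characteristic polynomial. The rational $\ell$-torsion is again the fixed space modulo $\ell$, and the preceding argument applies with $\GL_h$ in place of $\GSp_{2g}$. \qed

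Let $\Lambda$ be a finite set of primes, all exceeding a sufficiently large constant. For $q$ prime to the members of $\Lambda$, call $t\in S(\F_q)$ {\it typical} if its Frobenius polynomial is irreducible modulo some $\lambda\in\Lambda$, and if $A_t[\lambda]$ has a Frobenius-stable Lagrangian subgroup for at least $c_0|\Lambda|$ of the primes $\lambda\in\Lambda$.

\begin{lem}\label{typical}
If $c_0>0$ is small enough in terms of $g$, the number of points that are not typical is $O(q^d/|\Lambda|)+o_\Lambda(q^d)$.
\end{lem}
{\it Proof}. Consider the $\lambda^g$ characteristic polynomials of elements of $\GSp_{2g}(\F_\lambda)$ with multiplier $q$. There are $\gg\lambda^g$ irreducible ones, coming from the generators of $\F_{\lambda^{2g}}$ with norm $q$ to $\F_{\lambda^g}$. There are also $\gg\lambda^g$ with distinct roots in $\F_\lambda$, and for these a stable Lagrangian exists. By the count of the fibres of $\chi$, both events have probability $\gg_g1$. By Lemma \ref{modl} and independence, the events for different $\lambda$ are independent. Now use Chebotarev's theorem and Chebyshev's inequality. \qed

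We now fix an integer $r>g$ so large that
\begin{equation}\label{r}
(g-\theta)(r+\kappa d)<g(r-g),
\end{equation}
and apply Proposition \ref{trans} with this $r$. From here on $R$, $S_0$ and $n_0$ are fixed. They do not depend on $\Lambda$.

\begin{lem}\label{large}
The number of typical $t$ for which {\rm b)} holds with some $\ell>q^\theta$ is $O(q^d/|\Lambda|)+o_\Lambda(q^d)$.
\end{lem}
{\it Proof}. Discard the points of $S_0$, and the points that are $\lambda\lambda'$-linked to themselves for some distinct $\lambda,\lambda'\in\Lambda$. The latter condition is closed. It fails at the generic point of each fibre, because $\lambda\lambda'$ is not a square and, by Lemma \ref{modl}, the geometric endomorphism ring there is $\Z$. So we have discarded only $O_\Lambda(q^{d-1})$ points.

For each remaining $t$ choose a prime $\ell(t)>q^\theta$ as in b). Choose also a stable Lagrangian in $A_t[\lambda]$ for each of at least $c_0|\Lambda|$ primes $\lambda\in\Lambda$. The quotients $B$ of $A_t$ by these subgroups are principally polarized over $\F_q$, and they are pairwise non-isomorphic by the previous paragraph. Put $t$ into each of the boxes labelled $(B,\ell(t))$.

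There are $O(q^d)$ principally polarized abelian varieties $B$ over $\F_q$, and $|B(\F_q)|$ has $O(1)$ prime factors exceeding $q^\theta$. So there are $O(q^d)$ boxes. Let $N_0$ bound the number of points that are $n$-linked to a given point with $n\le n_0$. Call a box small if it has fewer than $rN_0$ elements. The number of $t$ lying only in small boxes is $O(q^d/|\Lambda|)$. Every other $t$ can be completed, one coordinate at a time, to an admissible tuple $(t_1,\dots,t_r)$ with $t_1=t$ and with all coordinates in one box $(B,\ell)$. It remains to show that there are $o_\Lambda(q^d)$ such tuples.

Let $\phi_1$ be the identity. For $i\ge2$ let $\phi_i$ be the map $A_{t_i}\to B$ followed by the adjoint of $A_{t_1}\to B$. It is an $n_i$-isogeny, with $n_i$ a product of two members of $\Lambda$. For each of the finitely many choices of the $n_i$, the data $(t_i,\phi_i)$ are parametrized by a scheme $Y$. This scheme is finite over $S^r$, hence affine, and it is \'etale over $S$ through each $t_i$ once the primes of $\Lambda$ are inverted. Put $Q_i=\phi_i(t_i^*P)$.

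At the point of $Y(\F_q)$ under consideration, all $Q_i$ lie in $\ell A_{t_1}(\F_q)$, a group of order $O(q^{g-\theta})$. The lattice of relations between them therefore has a basis ${\bf c}_1,\dots,{\bf c}_r$ with
$$1\le|{\bf c}_1|\le\dots\le|{\bf c}_r|,\qquad|{\bf c}_1|\cdots|{\bf c}_r|\ll q^{g-\theta}.$$
Let $p$ be the characteristic. The group generated by the $Q_i$ has $p$-rank at most $g$, so ${\bf c}_1,\dots,{\bf c}_{g+1}$ are not all divisible by $p$. Thus there is a relation $\sum c_iQ_i=0$ whose coefficients are not all divisible by $p$ and satisfy
$$|c_i|\le h,\qquad\hbox{where }h\asymp q^{(g-\theta)/(r-g)}.$$

Fix such a vector $(c_i)$. By Proposition \ref{trans}, every component of the locus $\sum c_iQ_i=0$ in $Y_{\overline\F_q}$ that contains an admissible point has dimension at most $d-g$. By Lemma \ref{degree}, these components have $O_\Lambda(h^{\kappa d}q^{d-g})$ rational points in all. Summing over the $O(h^r)$ vectors gives $O_\Lambda(h^{r+\kappa d}q^{d-g})$ tuples, which is $o_\Lambda(q^d)$ by (\ref{r}). \qed

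\begin{Prop}\label{tail}
Fix a large integer $z$. Let $q$ tend to infinity through the primes, or through the powers of a fixed prime $p\le z$. Then the proportion of $t\in S(\F_q)$ for which $i(t)$ has a prime factor exceeding $z$ is $O(1/z)+o(1)$.
\end{Prop}
{\it Proof}. No prime in $(z,q^\theta]$ divides $q$, so Lemma \ref{medium} deals with this range. Let $\Lambda$ consist of $z$ primes greater than $z$. For large $q$ none of them divides $q$, and by Lemma \ref{typical} we may restrict to typical points. Lemma \ref{large} deals with case b) for $\ell>q^\theta$. In case a), each isogeny class admits only $O(1)$ primes $\ell>q^\theta$, and each principally polarized variety occurs for only $O(1)$ points $t$. By Lemma \ref{cyclic}, case a) thus contributes $O(q^{d-\theta})$ points. \qed

\section{Euler products}
It remains to compute the local factors.

\begin{lem}\label{euler}
Let $a\in\F_\ell^*$. Among the pairs $(v,\gamma)\in\F_\ell^{2g}\rtimes\GSp_{2g}(\F_\ell)$ with multiplier $a$, the proportion that are not $\ell$-deficient is $\alpha_\ell$ if $a\ne1$ and $\beta_\ell$ if $a=1$. It is at least $1-1/(\ell(\ell-1))$.
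\end{lem}
{\it Proof}. Let $W$ be the space of linear forms $\xi$ with $\xi\gamma=\xi$ and $\xi(v)=0$. The pair is deficient precisely when $W\ne0$. Let $m_j$ be the mean number of linearly independent $j$-tuples in $W$. By M\"obius inversion in the lattice of subspaces, the required proportion is
$$\sum_{j\ge0}(-1)^j\ell^{j(j-1)/2}\frac{m_j}{|\GL_j(\F_\ell)|}=\sum_{j\ge0}\frac{(-1)^jm_j}{\prod_{i=1}^j(\ell^i-1)}.$$
An independent $j$-tuple vanishes on $v$ with probability $\ell^{-j}$. By Burnside's lemma for a coset, $\ell^jm_j$ is therefore the number of $\Sp_{2g}(\F_\ell)$-orbits of independent $j$-tuples that are preserved by the elements of multiplier $a$. By Witt's theorem the orbits correspond to their Gram matrices, which are the alternating matrices of rank at least $2(j-g)$. If $a=1$, all $\nu_j$ of them are preserved. If $a\ne1$, only the zero matrix is preserved, and it occurs exactly when $j\le g$. Finally, the mean number of lines in $W$ is $m_1/(\ell-1)=1/(\ell(\ell-1))$, which gives the lower bound. \qed

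\section{Proof of Theorems \ref{main} and \ref{fibre}}
{\it Proof of Theorem} \ref{main}. Let $M_0$ be the product of the primes below $\ell_0$, and $M_1$ the product of the primes dividing $M_0[K_{M_0}:K]$. For $\ell\ge\ell_0$ the Galois group of $K_\ell\overline\Q$ over $K\overline\Q$ lies in $G(\F_\ell)$, and so equals it by Lemma \ref{modl}. Let $m$ be squarefree and prime to $M_1$. By independence, $\Gal(K_{M_1m}/K)$ contains $\prod_{\ell\mid m}G(\F_\ell)$, with fixed field $K_{M_1}(\zeta_m)$. The only remaining entanglement is thus cyclotomic. Let $M$ be the product of the primes that divide $M_1$ or ramify in the algebraic closure of $\Q$ in $K_{M_1}$. For $m$ prime to $M$ we then have
\begin{equation}\label{prod}
\Gal(K_{Mm}/K)=\Gal(K_M/K)\times\prod_{\ell\mid m}\bigl(\F_\ell^{2g}\rtimes\GSp_{2g}(\F_\ell)\bigr).
\end{equation}
By (\ref{prod}) and Lemma \ref{euler}, the series (\ref{conj}) converges absolutely and equals the stated product.

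Let $z\ge M$ be large. By Chebotarev's theorem for schemes flat over $\Z$ \cite[Ch.~9]{Se}, the closed points whose index has no prime factor $\le z$ have natural density
$$c\prod_{\ell\le z,\ \ell\nmid M}\frac{(\ell-2)\alpha_\ell+\beta_\ell}{\ell-1}.$$
The closed points outside $S$, and those whose residue field is not a prime field, have density zero. The others are the points of $S(\F_p)$ for the various homomorphisms $R\to\F_p$. By Proposition \ref{tail}, those whose index has a prime factor $>z$ have upper density $O(1/z)$. On letting $z\to\infty$ we find that ${\cal P}$ has density $\delta$.

The infinite product is positive by Lemma \ref{euler}. If $c>0$, then $\delta>0$ and ${\cal P}$ is Zariski dense. If $c=0$, then every point of ${\cal P}$ has characteristic dividing $M$, and ${\cal P}$ is not dense. \qed

\noindent{\it Proof of Theorem} \ref{fibre}. For large $p$ the variety $X_{\F_p}$ is geometrically irreducible and $S_{\F_p}$ is dense in it. On summing over the homomorphisms $R\to\F_q$, we see that Proposition \ref{tail} holds with $X(\F_q)$ in place of $S(\F_q)$.

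i) The Frobenius elements of the points of $X(\F_p)$ determine, up to conjugacy, a coset of the geometric subgroup of $\Gal(K_M/K)$. Let $c(p)$ be the proportion of elements of this coset that are $\ell$-deficient for no $\ell\mid M$. By independence, Chebotarev's theorem and Lemma \ref{euler}, the proportion of points whose index has no prime factor $\le z$ is $c(p)E(p,M)+O(1/z)+o(1)$. Apply Proposition \ref{tail} and let $z\to\infty$. The argument works for any $M$ such that the covers for $\ell\nmid M$ have geometric group $G(\F_\ell)$ and are geometrically disjoint from all the others.

ii) The prime $p$ now has to be treated as a small prime. The ordinary locus is dense in $X_{\F_p}$, because $S$ is \'etale over ${\cal A}_{g,R}$. On this locus the Verschiebung $V:A^{(p)}\to A$ is \'etale, and $pA_x(\F_q)=V(A_x^{(p)}(\F_q))$. By Kummer theory for $V$, whether $p\mid i(x)$ depends only on the Frobenius of $x$ in the Galois closure of the cover $V^{-1}P$.

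Form the compositum of this cover and the covers $\ell^{-1}P$ with $\ell<\ell_0$. Let $M_p$ be the product of the primes dividing $pM_0$ or the degree of this compositum. Define $c_p(n)$ as in i), using the covers attached to the primes dividing $M_p$. The coset belonging to $\F_{p^n}$ is the $n$th power of the coset belonging to $\F_p$, so $c_p(n)$ is periodic. The proof is completed as in i). \qed

\section{Applications}\label{applic}
{\bf 1)}. {\it The constants}. For $g=1$ we have $\alpha_\ell=1-1/(\ell(\ell-1))$, the factor of Artin's constant. The factor in Theorem \ref{main} is then
$$1-\frac{\ell^3-\ell-1}{\ell^2(\ell-1)^2(\ell+1)},$$
in agreement with \cite{LT}. As $g\to\infty$, Euler's identity gives $\alpha_\ell\to\prod_{i\ge2}(1-\ell^{-i})$. For odd $\ell$ this is the Cohen--Lenstra probability that $\ell$ does not divide the class number of a real quadratic field.\\

\noindent{\bf 2)}. {\it An example of genus two}. Let $A$ be the Jacobian of
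$$y^2=x^5+ax^3+bx^2+cx+a^2$$
over $K=\Q(a,b,c)$, and let $P$ be the class of $(0,a)-\infty$. We claim that
\begin{equation}\label{ex}
\rho(p)=\frac{49}{120}\,E(p,2)+o(1).
\end{equation}
After rescaling $x$ and $y$ by $u^2$ and $u^5$, the curve becomes the generic curve $y^2=x^5+a'x^3+b'x^2+c'x+s^2$, defined over $K(u)$ with $u=s/a'$. So $A$ has general moduli, and we may compute the monodromy in this larger family. Its base is a double cover, ramified along $s=0$, of the space of monic squarefree quintics without quartic term. By A'Campo's theorem \cite{AC}, the linear monodromy is thus $\Sp_4(\F_\ell)$ for odd $\ell$ and the symmetric group $\mathfrak S_5$ for $\ell=2$.

For $n\ge3$ consider the member
$$y^2=((x-\tau)^2-\tau^n)(x^3+2\tau x^2+1)$$
of this family over $\C((\tau))$. Its reduction is irreducible with one node, of local equation $w_1w_2=\tau^n$. At the points with $x=0$ we have $w_1+w_2=-2\tau$, so the $w_i$ have valuations $1$ and $n-1$. Hence $P$ generates the component group $\Z/n\Z$. It follows that the generic $P$ has infinite order and is geometrically divisible by no prime.

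The argument of Lemma \ref{modl} now gives the group $G(\F_\ell)$ for every odd $\ell$, and independence holds for all these $\ell$. The $\mathfrak S_5$-module $A[2]$ is irreducible. As $A[2]\oplus\F_2$ is the permutation module, Shapiro's lemma gives $H^1(\mathfrak S_5,A[2])=0$. So for $\ell=2$ both the geometric and the arithmetic group equal $A[2]\rtimes\mathfrak S_5$. A permutation with $j$ cycles has a fixed space of dimension $j-1$ in $A[2]$. There are $24$ permutations with one cycle and $50$ with two, so $c(p)=(24+50/2)/120$. This proves (\ref{ex}).\\

\noindent{\bf 3)}. {\it Cyclic Jacobians}. Let $f$ be a random squarefree sextic over $\F_p$. Castryck, Folsom, Hubrechts and Sutherland \cite[Conjecture 5]{CFHS} conjectured that the Jacobian of $y^2=f(x)$ has a cyclic group of rational points with probability
$$\frac{151}{180}\prod_{\ell>2,\ \ell\nmid p-1}\Bigl(1-\frac1{\ell(\ell^2-1)(\ell-1)}\Bigr)\prod_{\ell>2,\ \ell\mid p-1}\frac{\ell^8-\ell^6-\ell^5-\ell^4+\ell^2+\ell+1}{\ell^2(\ell^4-1)(\ell^2-1)}+o(1).$$
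The factor at $\ell$, which they compute, is the proportion of elements of $\GSp_4(\F_\ell)$ with multiplier $p$ whose fixed space has dimension at most $1$. The geometric monodromy groups $\Sp_4(\F_\ell)$ of this family are independent, so Chebotarev's theorem deals with the primes $\ell\le z$.

For the other primes, let $X$ be the total space of the family of Jacobians and let $P$ be the tautological point. If a Jacobian contains $(\Z/\ell\Z)^2$ over $\F_p$, then $\ell\mid i(x)$ for all of its $(1+o(1))p^2$ rational points $x$. By Proposition \ref{tail}, this happens for some $\ell>z$ with probability $O(1/z)+o(1)$. The conjecture follows.\\

\noindent{\bf 4)}. {\it Class number one}. Let $q$ be odd and let $f\in\F_q[x]$ be a monic squarefree sextic. The class group of $\F_q[x,\sqrt f]$ is the group of rational points of the Jacobian of $y^2=f(x)$ modulo the class $P$ of the difference of the two points at infinity. So Theorem \ref{fibre} gives the proportion of principal ideal domains in every geometrically irreducible family of such sextics over $\Q$ that has general moduli and in which $P$ has infinite order.

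\end{document}
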